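\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
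\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Stably embedded ordered abelian groups]{Stably Embedded Ordered Abelian Groups:\\ the General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the ordered abelian groups over which all types are definable, and the stably embedded elementary pairs of ordered abelian groups, with no hypothesis on the groups. This removes both assumptions from a theorem of Hils, Liccardo and Touchard. We obtain uniform versions and a Marker--Steinhorn theorem for all ordered abelian groups, and we answer two questions of these authors negatively. In particular, definability of all cuts implies definability of all types when no spine contains a copy of $\omega_1$, but not in general.
\end{abstract}

\maketitle

\section*{Introduction}

A structure is \emph{stably embedded} when all types over it are definable, that is, when parameters from an elementary extension cut out no new sets. Outside stable theories, this property depends on the model: $(\R,+,<)$ and $(\Z,+,<)$ are stably embedded, and no other models of their theories are. In this paper we determine all stably embedded ordered abelian groups, and all stably embedded elementary pairs of such groups.

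\subsection*{Definable types in ordered abelian groups}
The divisible case is covered by the theorem of Marker and Steinhorn \cite{MS94}. Regular groups were treated by Cubides Kovacsics, Hils and Ye \cite{CHY26} in their work on beautiful pairs. Further motivation comes from \cite{Tou20}, where stable embeddedness for many henselian valued fields is reduced to the residue field and the value group.

The strongest earlier result we know of is due to Hils, Liccardo and Touchard \cite{HLT}. They make two assumptions. The first, (UR), is that the regular valuation, given by the definable convex subgroups, is interpretable. The second, (M), is a first order consequence of maximality. They prove that a group with (UR) and (M) is stably embedded if and only if it is maximal and its regular ribs and regular spine are stably embedded, and that this happens if and only if all its cuts are definable. They ask whether the criterion by cuts holds for pairs \cite[Section~2.4]{HLT}, and whether a certain variant of their theorem holds for all groups \cite[Section~3.3]{HLT}.

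\subsection*{Main result}
In general, maximality has to be changed in two ways. Limits must be allowed to lie in the divisible hull $\Q G$, and they must be required modulo each prime as well. Call a chain of cosets $g_i+C_i+mG$, with the $C_i$ convex subgroups, an \emph{$m$-nest}. A \emph{limit} of the nest is a point of $\Q G$ lying in all the sets $g_i+\Q C_i+mG$.

\begin{maintheorem}[Theorem~\ref{T:main}]
An ordered abelian group $G$ is stably embedded if and only if
\begin{enumerate}[label=(\roman*)]
\item every convex subgroup of $G$ is definable,
\item every archimedean rib is isomorphic to $\Z$ or has divisible hull isomorphic to $\R$, and
\item for $m=0$ and for every prime $m$, every $m$-nest has a limit.
\end{enumerate}
\end{maintheorem}

Condition (i) can be read off the spines, so the theorem is a transfer principle (Corollary~\ref{C:transfer}). We deduce it from a characterisation of arbitrary stably embedded pairs (Theorem~\ref{T:pairs}), which also shows that a pair is stably embedded as soon as the $1$-types realised in it are definable. Both theorems have uniform versions (Theorems~\ref{T:upairs} and~\ref{T:umain}).

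\subsection*{Cuts and uncountable spines}
All cuts of $G$ are definable if and only if (i), (ii) and the case $m=0$ of (iii) hold. The prime cases of (iii) then follow if no spine contains a copy of $\omega_1$, or if (M) holds. They do not follow in general. For an ordinal $\lambda$, order lexicographically the group
\[
E_\lambda=\{f\in\Z^\lambda \mid f(\xi)\text{ is even for all but finitely many }\xi\}.
\]
All cuts of $E_\lambda$ are definable, but $E_\lambda$ is stably embedded if and only if $\lambda$ is countable (Theorem~\ref{T:E}). Thus $E_\omega$ is stably embedded without being maximal, and $E_{\omega_1}$ gives a negative answer to the second question above. The first question is answered negatively in Proposition~\ref{P:pair}.

\subsection*{Relative quantifier elimination}
We work with the quantifier elimination of Cluckers and Halupczok \cite{CH11}, which recasts that of Gurevich and Schmitt. The key step is that every definable nest has a limit (Proposition~\ref{P:nests}). This replaces the passage to an elementarily equivalent maximal group in \cite{HLT}, which is not available in general.

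We take from \cite{HLT} the use of valuations modulo $m$ and of best approximations. These valuations are also central to Okura's work on distality \cite{Oku26}. Our perturbation arguments resemble the proof in \cite{CH11} that definable functions are piecewise linear, a result extended to functions into quotients by Wells \cite{Wel26}. For groups of bounded regular rank, the definable cuts were described by Vicar\'ia \cite{Vic21}.

\subsection*{Overview of the paper}
Section~\ref{S:prelim} contains the background on spines and nests. In Section~\ref{S:char} we describe definable cuts and nests and prove the theorems. Section~\ref{S:ex} contains applications and the counter-examples.

\section{Notation and preliminaries}\label{S:prelim}

Throughout, $G$ and $H$ are non-trivial ordered abelian groups in the language $\{0,+,-,<\}$, and $p$ is a prime. \emph{Definable} means definable with parameters. If $G\preccurlyeq H$ and $X$ is definable in $G$, then $X(H)$ is the set defined in $H$ by the same formula.

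\subsection{Stable embeddedness}
Let $M\preccurlyeq N$. We say that $M$ is \emph{stably embedded in $N$} if, for every formula $\varphi(\bar x,\bar y)$ and every $\bar a$ in $N$, the trace of $\varphi(\bar a,\bar y)$ on $M$ is definable in $M$. Equivalently, all types over $M$ realised in $N$ are definable. We add the word \emph{uniformly} if, for each $\varphi$, these traces are instances of a single formula. The structure $M$ is \emph{(uniformly) stably embedded} if it is so in every elementary extension.

\subsection{Generalities on ordered abelian groups}
If $C$ is a convex subgroup of $G$, then $\Q C$ is a convex subgroup of $\Q G$ and $\Q C\cap G=C$. A \emph{rib} of $G$ is a quotient $D/C$, where $C\subsetneq D$ are convex subgroups with no convex subgroup strictly between them. A rib is archimedean, so it is isomorphic to $\Z$ or to a dense subgroup of $\R$. We call it \emph{full} if it is isomorphic to $\Z$ or its divisible hull is isomorphic to $\R$ as an ordered group. The full ribs are exactly the stably embedded ones \cite[Section~2.1]{HLT}.

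\subsubsection*{Cuts}
A \emph{cut} is a pair $(L,R)$ with $L\cup R=G$ and $L<R$. Its \emph{invariance group} $\Inv(L,R)=\{g\mid g+L=L\}$ is a convex subgroup. If $e>0$ is not in this group, there is $l\in L$ with $l+e\in R$. Every convex subgroup is the invariance group of its upper edge. A $|G|^+$-saturated elementary extension realises every cut of $G$ except those between two consecutive elements, and the latter are uniformly definable.

\begin{definition}
Let $(L,R)$ be a cut with invariance group $C$, and let bars denote images in $\Q G/\Q C$. A \emph{centre} of the cut is an element $x\in\Q G$ such that $\bar l\le\bar x\le\bar r$ for all $l\in L$ and $r\in R$.
\end{definition}

\subsubsection*{Valuations modulo $m$}
For $m\ge0$ and $x\in\Q G$, let $V^m(x)=V^m_G(x)$ be the union of the convex subgroups $C$ of $G$ such that $x\notin\Q C+mG$. It is empty if $x\in mG$, and otherwise it is the largest such subgroup. Hence, for every convex subgroup $C$,
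\begin{equation}\label{E:V}
x\in\Q C+mG\iff V^m(x)\subsetneq C .
\end{equation}
It follows that $V^m(x\pm y)\subseteq V^m(x)\cup V^m(y)$, with equality when $V^m(x)\ne V^m(y)$. We use this \emph{ultrametric inequality} freely. The map $V^0$ is the natural valuation.

For $m\ge1$ and $y\in G$, the set $V^m(y)$ is definable uniformly in $y$ and $G$ \cite[Lemma~2.1]{CH11}. Since $V^m(y/n)=V^{nm}(y)$, it follows that $V^m_H(x)=V^m_G(x)(H)$ whenever $G\preccurlyeq H$, $m\geq 1$ and $x\in\Q G$. For $m\ge 2$, the Chinese remainder theorem shows that $V^m(y)$ is the largest of the sets $V^{p^r}(y)$, where $p^r$ ranges over the prime powers dividing $m$.

\subsubsection*{Quantifier elimination}
We recall the language of \cite{CH11}. For each $p$ there are three imaginary sorts, whose elements $\alpha$ index convex subgroups $G_\alpha$.
\begin{itemize}
\item $\cS_p$ indexes $\{0\}$ and the groups $V^p(y)$ with $y\in G\setminus pG$. For $r\ge1$, the map $\fs_{p^r}\colon G\to\cS_p$ is given by $G_{\fs_{p^r}(y)}=V^{p^r}(y)\cup\{0\}$; see \cite[Lemma~2.2]{CH11}.
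\item $\cT_p$ is the image of the map $\ft_p$, where $G_{\ft_p(y)}$ is the union of $\{0\}$ and of all $G_\alpha$ with $\alpha\in\cS_p$ and $y\notin G_\alpha$.
\item $\cT_p^+$ is a copy $\{\beta^+\mid\beta\in\cT_p\}$ of $\cT_p$, where $G_{\beta^+}$ is the intersection of all $G_\alpha\supsetneq G_\beta$ with $\alpha\in\cS_p$. The empty intersection is $G$.
\end{itemize}
On each sort the map $\alpha\mapsto G_\alpha$ is injective. For $\cT_p^+$, note that $G_\beta\subsetneq G_\gamma$ implies $G_{\beta^+}\subseteq G_\gamma\subsetneq G_{\gamma^+}$. For a convex subgroup $C$, put
\[
C^{[m]}=\bigcap_{D\supsetneq C\text{ convex}}(D+mG)=\{y\in G\mid V^m(y)\subseteq C\}.
\]
The \emph{spine} $\cA(G)$ is the many-sorted structure consisting of all these sorts, the relations $G_\alpha\subseteq G_{\alpha'}$, and unary predicates on each $\cS_p$. The predicates record whether $G/G_\alpha$ is discrete, and the $\mathbb F_p$-dimensions of the quotients of $G_\alpha^{[p^s]}+pG$ by $G_\alpha^{[p^{s+1}]}+pG$ and by $G_\alpha+pG$.

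We group the remaining symbols by their \emph{modulus}, and call them \emph{basic maps}. A predicate is viewed as a map to truth values. The basic maps of modulus $0$ are the maps $\ft_p$, the predicate $y>0$ and, for $k\in\Z\setminus\{0\}$, the predicate
\begin{itemize}
\item $y=_\bullet k$: for some convex subgroup $W$, the quotient $G/W$ is discrete and the image of $y$ is $k$ times its least positive element.
\end{itemize}
The basic maps of modulus $m\ge2$ are the predicate $y\in mG$ and the following:
\begin{itemize}
\item $y\equiv_{\bullet m}k$, for $0<k<m$: for some convex subgroup $W$, the quotient $G/W$ is discrete and the image of $y$ is congruent modulo $m$ to $k$ times its least positive element;
\item if $m=p^r$, the map $\fs_{p^r}$ and, for $s\ge r$, the predicate $D_{p^r}^{[p^s]}(y)$: for some $\alpha\in\cS_p$ we have $y\in G_\alpha^{[p^s]}+p^rG$ and $y\notin G_\alpha+p^rG$.
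\end{itemize}
All of these are definable without parameters.

\begin{fact}[{\cite[Theorem~1.13]{CH11}}]\label{F:QE}
In the theory of ordered abelian groups, every formula with group variables $\bar x$ and spine variables $\bar\eta$ is equivalent to a Boolean combination of formulas
\[
P(\ell(\bar x))\qquad\text{and}\qquad \xi\bigl(f_1(\ell_1(\bar x)),\dots,f_k(\ell_k(\bar x)),\bar\eta\bigr).
\]
Here $\ell,\ell_i$ are $\Z$-linear forms, $P$ is a basic predicate, the $f_i$ are among the maps $\fs_{p^r},\ft_p$, and $\xi$ is a formula of the spine.
\end{fact}

In particular, a relation on the spine which is definable in $G$ is definable in $\cA(G)$.

\subsection{Stable embeddedness of the spine}
The next lemma adapts the description of definable types over coloured chains in \cite[Section~12.6]{Poi00} and \cite[Section~1.2]{HLT}. We prove it by the composition method (see \cite{She75}).

\begin{lemma}\label{L:spine}
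Let $G\preccurlyeq H$. Then $\cA(G)$ is stably embedded in $\cA(H)$ if and only if $H_\beta\cap G$ is definable in $G$ for every $\beta\in\cA(H)$.
\end{lemma}

\begin{proof}
If $\beta$ lies in one of the three sorts attached to $p$ and $g\ne0$, then $g\notin H_\beta$ if and only if $H_\beta\subseteq H_{\ft_p(g)}$. This gives the implication from left to right.

Conversely, let $\xi(\bar\eta,\bar\beta)$ be a formula of the spine with parameters in $\cA(H)$. Let $\Lambda(H)$ be the chain, under inclusion, of the groups indexed by the finitely many sorts occurring in $\xi$. Colour it by these sorts and by the predicates occurring in $\xi$. Then $\Lambda(G)\preccurlyeq\Lambda(H)$, and $\xi$ translates into a formula of this coloured chain, of quantifier rank $q$, say.

For an interval $J$ of $\Lambda(H)$, let $\tau(J)$ be its theory up to quantifier rank $q$. There are finitely many possible values. By the Ehrenfeucht--Fra\"iss\'e game, the value of $\tau$ on an ordered sum depends only on its values on the summands. Likewise, the truth of $\xi(\bar\alpha,\bar\beta)$ depends only on the order and colours of the points $\bar\alpha,\bar\beta$ and on the values of $\tau$ on the open intervals into which they divide the chain.

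Let $\bar\alpha$ vary in $\Lambda(G)$. On intervals with both ends in $\Lambda(G)\cup\{\pm\infty\}$, the value of $\tau$ is a definable function of the ends. On intervals with no end in $\bar\alpha$ it is constant. By symmetry it therefore suffices to show, for $\beta\in\Lambda(H)\setminus\Lambda(G)$, that the set $L=\{\alpha\in\Lambda(G)\mid\alpha<\beta\}$ and the function $\alpha\mapsto\tau((\alpha,\beta))$ on $L$ are definable in $G$.

The set $L$ differs by at most one point from $\{\alpha\mid G_\alpha\subsetneq H_\beta\cap G\}$, so it is definable. For $\alpha,\alpha'\in L$, write $\alpha\approx\alpha'$ if $\tau((\alpha,\gamma])=\tau((\alpha',\gamma])$ for some $\gamma\in L$ with $\gamma\ge\alpha,\alpha'$. The equality then holds for all larger $\gamma\in L$. So $\approx$ is a definable equivalence relation with finitely many classes. Since $(\alpha,\beta)=(\alpha,\gamma]+(\gamma,\beta)$, our function is constant on each class. Thus the trace of $\xi$ is definable in $G$, and hence in $\cA(G)$.
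\end{proof}

\subsection{Nests and their limits}

\begin{definition}
Let $m\ge0$. An \emph{$m$-nest} in $G$ is a set $\cN$ of pairs $(g,C)$, with $g\in G$ and $C$ a convex subgroup, such that the cosets $g+C+mG$ form a chain under inclusion. Equivalently, $g-g'\in C'+mG$ whenever $(g,C),(g',C')\in\cN$ and $C\subseteq C'$.

A \emph{limit} of $\cN$ is an element $x\in\Q G$ with $x-g\in\Q C+mG$ for all $(g,C)\in\cN$. The nest is \emph{definable} if it has the form $\{(g,\chi(G,\bar b))\mid(g,\bar b)\in Y\}$ for a formula $\chi$ and a definable set $Y$.
\end{definition}

Every $0$-nest has a limit \emph{in $G$} precisely when $G$ is spherically complete for the natural valuation. This is the same as pseudo-completeness, and as maximality \cite[Section~1.4]{HLT}.

\begin{lemma}\label{L:primes}
Suppose that for every prime $p$, every $p$-nest has a limit. Then for every $m\ge1$, every $m$-nest has a limit. The same holds for definable nests. If for each prime the limits can be chosen with bounded denominators, then so they can for each $m$.
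\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $\cN$ be an $m$-nest, with $m=m'p$. It is also an $m'$-nest, and as such it has a limit $a/n$ with $a\in G$. So $ng-a\in C+nm'G$ for all $(g,C)\in\cN$. Put
\[
\cN'=\{(h,C)\mid ng-a-nm'h\in C\text{ for some }g\text{ with }(g,C)\in\cN\}.
\]
If $(h_1,C_1),(h_2,C_2)\in\cN'$ and $C_1\subseteq C_2$, then $nm'(h_1-h_2)\in C_2+nm'pG$. As $G/C_2$ is torsion-free, $h_1-h_2\in C_2+pG$. So $\cN'$ is a $p$-nest, and it is definable if $\cN$ is. Let $y$ be a limit of $\cN'$ and put $x=a/n+m'y$. Given $(g,C)\in\cN$ and a corresponding $h$, we have $x-g\in m'(y-h)+\Q C\subseteq\Q C+mG$.
\end{proof}

\begin{lemma}\label{L:centres}
Every cut of $G$ has a centre if and only if every rib is full and every $0$-nest has a limit. For fixed $n\geq1$, every cut has a centre in $\frac1nG$ if and only if every rib is isomorphic to $\Z$ or $\R$ and every $0$-nest has a limit in $\frac1nG$.
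\end{lemma}

\begin{proof}
We prove both statements at once.

(Left-to-right) Let $D/C\subseteq\R$ be a dense rib and let $\rho\in\R$. Let $L$ consist of the elements below $D$ and the elements of $D$ with image less than $\rho$. By density, this cut has invariance group $C$, and any centre lies in $\Q D$ and has image $\rho$. So $\Q(D/C)=\R$. In the second statement we get $\frac1n(D/C)=\R$, so $D/C=\R$.

Now let $\cN$ be a $0$-nest without a limit in $G$. Let $L$ (resp.\ $R$) be the set of elements lying below (resp.\ above) some coset of the nest. Then $(L,R)$ is a cut. Let $(g,D)\in\cN$, and choose $(g',D')\in\cN$ with $g\notin g'+D'$. The elements $g$ and $2g'-g$ lie in $g+D$, on opposite sides of $g'+D'$. Hence $g+D$ meets both $L$ and $R$. So $\Inv(L,R)\subseteq D$, and every centre lies in $g+\Q D$. Thus a centre is a limit of $\cN$.

(Right-to-left) Let $(L,R)$ be a cut with invariance group $C$. If $L$ or $R$ is empty, then $0$ is a centre, so assume that neither is. Let $\cN$ be the set of pairs $(g,D)$ such that $g+D$ meets both $L$ and $R$. Two convex sets meeting both $L$ and $R$ intersect, so $\cN$ is a $0$-nest. Every convex subgroup $D\supsetneq C$ occurs in it.

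Suppose there is a least such $D$. After a translation, $D$ meets both $L$ and $R$. The induced cut of the rib $D/C$ is given by a point of $\Z$ if the rib is discrete, and by a point of $\R=\Q(D/C)$ otherwise. This point lifts to a centre, which can be taken in $G$ if the rib is $\Z$ or $\R$.

Otherwise $C$ is the intersection of these $D$. Let $x$ be a limit of $\cN$, and suppose that $\bar x<\bar l$ for some $l\in L$. Choose $(g,D)\in\cN$ with $l-x\notin\Q D$. Then $g+D\subseteq x+\Q D<l$, although $g+D$ meets $R$. This contradiction and the symmetric one show that $x$ is a centre.
\end{proof}

\section{The characterisation of stable embeddedness}\label{S:char}

\subsection{Local constancy of formulas}

\begin{lemma}\label{L:basic}
Let $f$ be a basic map and let $y,y'\in G$.
\begin{enumerate}
\item If $f$ has modulus $0$, there is an integer $N_f\ge2$, depending only on $f$, such that $N_f|y'-y|\le|y|$ implies $f(y')=f(y)$.
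\item Let $f$ be a predicate $P$ of modulus $m\ge2$, and let $z\in G\setminus mG$. There is a definable set $P_z$, either empty or a coset of a definable subgroup containing $V^m(z)+mG$, such that for all $y$ with $V^m(y)=V^m(z)$ we have $P(y)\Leftrightarrow y\in P_z$.
\item If $f$ has modulus $m\ge2$, and either $y'-y\in mG$ or $V^m(y'-y)\subsetneq V^m(y)$, then $f(y')=f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $2|y'-y|\le|y|$, then $y$ and $y'$ have the same sign and generate the same convex subgroup. This deals with $>0$ and $\ft_p$. For $=_\bullet k$, take $N_f=|k|+2$, so that $(|k|+1)|y'-y|\le\min(|y|,|y'|)$. If $W$ witnesses the predicate for one of $y,y'$, this inequality forces $y'-y\in W$. So $W$ is a witness for the other as well.

(2) Put $V=V^m(z)$ and let $V^m(y)=V$. For the predicate $y\in mG$, take $P_z=\emptyset$. If $W$ witnesses $y\equiv_{\bullet m}k$, or if $W=G_\alpha$ witnesses $D^{[p^s]}_{p^r}(y)$, then $y\notin W+mG$, whereas $y\in W'+mG$ for every convex subgroup $W'\supsetneq W$. Hence $W=V$. So for $\equiv_{\bullet m}k$ we take $P_z=\emptyset$ if $G/V$ is dense. If $G/V$ is discrete we take $P_z=ku+V+mG$, where $u$ lifts its least positive element. For $D^{[p^s]}_{p^r}$ we take $P_z=V^{[p^s]}+p^rG$.

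(3) The map $f$ is constant on cosets of $mG$. In the second case, $V^m(y')=V^m(y)$, which deals with $\fs_{p^r}$. Moreover $y'-y\in V^m(y)+mG$ by \eqref{E:V}, so (2) deals with the predicates.
\end{proof}

\begin{lemma}\label{L:local}
Let $\varphi(x,\bar z,\bar\eta)$ be a formula, with $x$ a single group variable, $\bar z$ group variables and $\bar\eta$ spine variables. There are an integer $N\ge2$, finitely many non-zero integers $n_j$, and linear forms $\ell_j(\bar z)$ with the following property. Given $x,x',\bar c$ in $G$, put $y_j=n_jx-\ell_j(\bar c)$ and $d_j=n_j(x'-x)$. Suppose that for every $j$,
\begin{enumerate}
\item $N|d_j|\le|y_j|$, and
\item for each divisor $k\ge2$ of $N$, either $d_j\in kG$ or $V^k(d_j)\subsetneq V^k(y_j)$.
\end{enumerate}
Then $\varphi(x,\bar c,\bar\alpha)\leftrightarrow\varphi(x',\bar c,\bar\alpha)$ holds for all $\bar\alpha$.
\end{lemma}

\begin{proof}
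Write $\varphi$ as in Fact~\ref{F:QE}. List the linear forms which involve $x$ as $n_jx-\ell_j(\bar z)$. Let $N\geq2$ be a common multiple of the non-zero moduli and of the numbers $N_f$ of the basic maps that occur. Now apply Lemma~\ref{L:basic}(1) and~(3).
\end{proof}

\subsection{Definable cuts and definable nests}

\begin{proposition}\label{P:cuts}
A cut is definable if and only if it has a centre and its invariance group is definable. Moreover, for every formula $\varphi(x,\bar z)$ there is $n\geq1$ such that every cut with $L=\varphi(G,\bar c)$ has a centre in $\frac1nG$.
\end{proposition}

\begin{proof}
Let $C=\Inv(L,R)$, and let bars denote images in $\Q G/\Q C$. If $x$ is a centre, then $L$ is $\{g\mid\bar g<\bar x\}$ or $\{g\mid\bar g\le\bar x\}$. So $L$ is definable if $C$ is.

Conversely, let $L=\varphi(G,\bar c)$. Then $C$ is definable. Take $N,n_j,\ell_j$ from Lemma~\ref{L:local} and put $x_j=\ell_j(\bar c)/n_j$. We show that some element of $G$ or some $x_j$ is a centre. Suppose not. Then $L$ and $R$ are non-empty, $\bar L$ has no maximum and $\bar R$ has no minimum. In particular $\bar G$ is dense: if $\bar e$ were its least positive element, any $l\in L$ with $l+e\in R$ would give a maximum of $\bar L$.

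As no $x_j$ is a centre, there are $l\in L$ and $r\in R$ such that no $\bar x_j$ lies in $[\bar l,\bar r]$. Choose $\delta\in G$ with $\bar\delta>0$, $l+\delta\in L$ and $r-\delta\in R$. Choose $e\in G$ with $0<(N^2+N)\bar e<\bar\delta$. Since $Ne\notin C$, there is $x\in L$ with $x'=x+Ne\in R$. Then $l+\delta-Ne<x<r-\delta$, so $|x-x_j|>N^2e$ for every $j$. This is condition (1) of Lemma~\ref{L:local}, and condition (2) holds since $x'-x\in NG$. Hence $x'\in L$, a contradiction.
\end{proof}

Together with Lemma~\ref{L:centres}, this gives the following.

\begin{corollary}\label{C:allcuts}
All cuts of $G$ are definable if and only if every convex subgroup is definable, every rib is full and every $0$-nest has a limit.
\end{corollary}

\begin{proposition}\label{P:nests}
For every $m\ge1$, every definable $m$-nest has a limit.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:primes}, we may assume that $m=p$ is prime. Suppose that $\cN$ is a definable $p$-nest without a limit. For $\alpha\in\cS_p$, put
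\[
X_\alpha=\{x\in G\mid x-g\in G_\alpha+pG\text{ for some }(g,C)\in\cN\text{ with }C\subseteq G_\alpha\}.
\]
This set is either empty or a single coset of $G_\alpha+pG$. The relation $x\in X_\alpha$ is defined by a formula $\varphi(x,\bar c,\alpha)$. Take $N,n_j,\ell_j$ from Lemma~\ref{L:local} and put $a_j=\ell_j(\bar c)$. Write $n_j=p^{t_j}n_j'$ with $p\nmid n_j'$, and choose integers $u_j$ with $u_jn_j'\equiv1\pmod p$.

None of the finitely many points $a_j/n_j$ and $u_ja_j/p^{t_j}$ is a limit. The sets $g+\Q C+pG$, for $(g,C)\in\cN$, form a chain. So one of them, say $B=g+\Q C+pG$, contains none of these points.

Since $g$ is not a limit either, there is $(x,C')\in\cN$ with $g-x\notin C'+pG$. Necessarily $C'\subsetneq C$. So $x\in B$, and $g-x\in c+pG$ for some $c\in C$. Put $\alpha=\fs_p(c)$. Then $C'\subseteq G_\alpha$ and $c\notin G_\alpha+pG$. Let $N'$ be the largest divisor of $N$ prime to $p$, and put $x'=x+N'c$. Then
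\[
x\in X_\alpha\qquad\text{and}\qquad x'\notin X_\alpha .
\]
We reach a contradiction by checking the hypotheses of Lemma~\ref{L:local}, with $y_j=n_jx-a_j$ and $d_j=n_jN'c\in C$.

Since $a_j/n_j\notin B$, we have $y_j\notin C$. This gives (1). For (2), let $k=p^rk'$ divide $N$, with $p\nmid k'$. If $r\le t_j$, then $d_j\in kG$. Suppose that $r>t_j$. If $y_j\in C+kG$, then $y_j\in C+p^{t_j+1}G$, and multiplication by $u_j$ gives
\[
p^{t_j}x-u_ja_j\in C+p^{t_j+1}G .
\]
This means that $u_ja_j/p^{t_j}\in B$, which is false. So $y_j\notin C+kG$, and $V^k(d_j)\subsetneq C\subseteq V^k(y_j)$ by \eqref{E:V}.
\end{proof}

\subsection{Stably embedded pairs}
Let $G\preccurlyeq H$, $a\in H$ and $m\ge1$. We call $x\in\Q G$ an \emph{$m$-approximation} of $a$ if
\[
V_H^m(a-x)\subseteq V_H^m(a-g)\quad\text{for all }g\in G .
\]
Let $\cN_m(a)$ be the set of pairs $(g,C)$ such that $g\in G$, $C=V^m_G(h)$ for some $h\in G\setminus mG$, and $a-g\in C(H)+mH$. By elementarity, this is an $m$-nest in $G$. It is definable if $\tp(a/G)$ is.

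\begin{lemma}\label{L:approx}
If $x$ is a limit of $\cN_m(a)$, then $x$ or some element of $G$ is an $m$-approximation of $a$.
\end{lemma}

\begin{proof}
Suppose that no element of $G$ is one, and let $g\in G$. Choose $g'\in G$ with $V_H^m(a-g')\subsetneq V_H^m(a-g)$. Then $V^m_H(a-g)=C(H)$, where $C=V^m_G(g'-g)$, and $(g',C)\in\cN_m(a)$. Hence $V^m_G(x-g')\subsetneq C$. Both $V^m_H(x-g')$ and $V^m_H(a-g')$ are thus strictly contained in $C(H)$, and so is $V_H^m(a-x)$.
\end{proof}

\begin{theorem}\label{T:pairs}
For any elementary pair $G\preccurlyeq H$ of ordered abelian groups, the following are equivalent.
\begin{enumerate}
\item $G$ is stably embedded in $H$.
\item Every $1$-type over $G$ realised in $H$ is definable.
\item The following three conditions hold:
\begin{enumerate}[label=(\alph*)]
\item every cut of $G$ realised in $H$ has a centre and a definable invariance group;
\item $\cA(G)$ is stably embedded in $\cA(H)$;
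\item for every $m\ge1$, every element of $H$ has an $m$-approximation in $\Q G$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Then (a) follows from Proposition~\ref{P:cuts}. Each $H_\beta$ is definable over a single element of $H$, so its trace on $G$ is definable, and (b) follows from Lemma~\ref{L:spine}. Finally, (c) follows from Proposition~\ref{P:nests} and Lemma~\ref{L:approx}.

Now assume (3). Consider functions on $G$ whose values are truth values or lie in a sort of $\cA(H)$. Call such a function \emph{tame} if $G$ has a finite partition into definable sets, on each of which the function is either constant or definable in $G$. We show that $g\mapsto f(a-g)$ is tame for every $a\in H$ and every basic map $f$.

\begin{claim}
This holds if $f$ has modulus $m\ge2$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $V$ for $V_H^m$. Suppose first that the sets $V(a-g)$, for $g\in G$, have no least member. Let $x\in\Q G$ be an $m$-approximation of $a$. Then $V(a-x)\subsetneq V(a-g)$ for all $g\in G$, and so $V(a-g)=V(x-g)$. Thus the relation $V(a-g')\subsetneq V(a-g)$ between $g,g'\in G$ is definable in $G$. For each $g$ there is such a $g'$. For any such $g'$ we have $f(a-g)=f(g'-g)$ by Lemma~\ref{L:basic}(3). So our function is definable.

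Suppose now that there is a least member. After translating $a$, we may assume that it is $V(a)$. If $a\in mH$, then $f(a-g)=f(-g)$ and we are done. Otherwise $V(a)=H_\beta$ for some $\beta\in\cA(H)$. By (b), comparing $V(g)$ with $V(a)$ divides $G$ into three definable sets.
\begin{itemize}
\item Where $V(g)\supsetneq V(a)$, we have $f(a-g)=f(-g)$ by Lemma~\ref{L:basic}(3).
\item Where $V(g)\subsetneq V(a)$, we have $f(a-g)=f(a)$ for the same reason.
\item Where $V(g)=V(a)$, minimality gives $V(a-g)=V(a)$. If $f=\fs_{p^r}$, our function is constant there. Let $f$ be a predicate $P$, and fix an element $z$ of this third set, if there is one. The equivalence in Lemma~\ref{L:basic}(2) transfers to $H$, so $P(a-g)$ holds if and only if $a-g\in P_z(H)$. The set of $g\in G$ satisfying the latter condition is empty or a coset of a definable subgroup of $G$. Hence it is definable.\qedhere
\end{itemize}
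\end{proof}

\begin{claim}
This holds if $f$ has modulus $0$.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $a\notin G$. By (a) and Proposition~\ref{P:cuts}, the cuts of $a$ and of $2a$ are definable. This deals with the predicate $>0$. By symmetry, it is enough to consider the elements $g<a$. Call such an element \emph{far} if $h<a-g<2h$ for some $h\in G$. The set of far elements is definable.

If $g<g'<a$ and $g$ is not far, then repeated doubling gives $k(g'-g)<a-g$ for all $k$. So $f(a-g')=f(a-g)$ by Lemma~\ref{L:basic}(1). Hence our function is constant on the set of $g<a$ which are not far.

Let $g$ be far, with witness $h$. Then $\ft_p(a-g)=\ft_p(h)$, so $\ft_p(a-g)$ is a definable function of $g$. The predicate $a-g=_\bullet k$ fails for $k<0$. For $k>0$, we show that
\[
a-g=_\bullet k\iff\exists u\in G\ \bigl(u=_\bullet1\ \wedge\ |2a-2g-2ku|<u\bigr).
\]
The right-hand side is definable in $G$, by means of the cut of $2a$. Observe that if $W$ witnesses $u=_\bullet1$ in $H$, then $W=V_H^0(u)=\{w\mid 2|w|<u\}$. This gives the implication from right to left. Conversely, let $W$ witness $a-g=_\bullet k$. Then $W$ witnesses $h=_\bullet i$ for some $1\le i\le k$. By elementarity there is $u\in G$ with $u=_\bullet1$ and $2|h-iu|<u$. The witness for $u$ in $H$ is $V^0_H(u)=V_H^0(h)=W$. So $a-g-ku\in W$, as required.
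\end{proof}

Finally, let $\varphi(\bar x,\bar y)$ be a formula and let $\bar a$ be a tuple in $H$. Write $\varphi$ as in Fact~\ref{F:QE}. Each linear form in $(\bar a,\bar g)$ can be written $a-\ell(\bar g)$ with $a\in H$. By the claims, $G^{|\bar y|}$ has a finite definable partition with the following property. On each piece, $\varphi(\bar a,\bar g)$ is equivalent to a formula $\xi(F_1(\bar g),\dots,F_k(\bar g),\bar\beta)$, where $\xi$ is a formula of the spine, the $F_i$ are definable in $G$, and $\bar\beta$ is a fixed tuple in $\cA(H)$. By (b), this is a definable condition on $\bar g$.
\end{proof}

\subsection{Stably embedded groups}

\begin{theorem}\label{T:main}
For any ordered abelian group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is stably embedded.
\item Every $1$-type over $G$ is definable.
\item The following three conditions hold:
\begin{enumerate}[label=(\roman*)]
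\item every convex subgroup of $G$ is definable;
\item every rib of $G$ is full;
\item for $m=0$ and for every prime $m$, every $m$-nest has a limit.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:pairs} gives the equivalence of (1) and (2).

Assume (3), and let $G\preccurlyeq H$. Condition (a) of Theorem~\ref{T:pairs} holds by (i) and Lemma~\ref{L:centres}. Condition (b) holds by (i) and Lemma~\ref{L:spine}. Condition (c) holds by Lemmas~\ref{L:primes} and~\ref{L:approx}. This proves (1).

Assume (1). Then all cuts are definable, so Corollary~\ref{C:allcuts} gives (i), (ii) and the case $m=0$ of (iii). Let $\cN$ be a $p$-nest, and let $H\succcurlyeq G$ be $|G|^+$-saturated. By (i) and saturation, there is $a\in H$ with $a-g\in C(H)+pH$ for all $(g,C)\in\cN$. Let $x\in\Q G$ be a $p$-approximation of $a$. For $(g,C)\in\cN$ we have
\[
V_H^p(a-x)\subseteq V_H^p(a-g)\subsetneq C(H).
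\]
So $V_H^p(x-g)\subsetneq C(H)$, and therefore $V_G^p(x-g)\subsetneq C$. By \eqref{E:V}, $x$ is a limit of $\cN$.
\end{proof}

To restate condition (i), we use a theorem of Delon and Farr\'e \cite[Theorem~4.1]{DF96}, in the form quoted in \cite[Section~2.2]{HLT}. Combined with \cite[Lemma~2.2]{CH11}, it says that every definable convex subgroup is an intersection of groups $G_\alpha$, with $\alpha$ ranging in finitely many of the sorts $\cT_p$.

\begin{corollary}\label{C:transfer}
An ordered abelian group is stably embedded if and only if its spine and its ribs are stably embedded, each convex subgroup is an intersection of groups indexed by finitely many sorts of the spine, and condition \textup{(iii)} holds.
\end{corollary}

\begin{proof}
Assume (i). The condition on intersections is the theorem just quoted. Any elementary extension of $\cA(G)$ embeds elementarily over $\cA(G)$ into $\cA(H)$, for $H\succcurlyeq G$ sufficiently saturated. So the spine is stably embedded by Lemma~\ref{L:spine}.

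Conversely, if the spine is stably embedded, then all cuts in each of its sorts are definable. So in each sort the set of $\alpha$ with $G_\alpha\supseteq C$ is definable, for any convex subgroup $C$. The condition on intersections then gives (i).
\end{proof}

We now give two cases in which the prime cases of (iii) are redundant. For the natural valuation, property (M) of \cite{HLT} reads as follows: for all $n\ge1$ and $y\in G$, there is $y'\in y+nG$ with $V^0(y')=V^n(y)$. Under (i), the natural and the regular valuations coincide.

\begin{corollary}\label{C:cutcrit}
Suppose that one of the following holds:
\begin{enumerate}
\item for no prime $p$ is there a strictly decreasing $\omega_1$-sequence of groups $G_\alpha$ with $\alpha\in\cS_p$;
\item $G$ satisfies \textup{(M)}.
\end{enumerate}
Then $G$ is stably embedded if and only if all its cuts are definable. In case \textup{(2)}, this happens if and only if $G$ is maximal and satisfies \textup{(i)} and \textup{(ii)}.
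\end{corollary}

\begin{proof}
Assume that every $0$-nest has a limit. By Theorem~\ref{T:main} and Corollary~\ref{C:allcuts}, it suffices to show that every $p$-nest has a limit and that, in case (2), every $0$-nest has a limit in $G$.

For the latter, let $a/n$ be a limit of a $0$-nest. For each of its pairs $(g,C)$ we have $a-ng\in C$, so $V^n(a)\subsetneq C$. By (M), there is $b\in G$ with $V^0(a-nb)=V^n(a)$. Then $a-nb\in C$ for all these $C$, so $b$ is a limit.

Now let $\cN$ be a $p$-nest. We may assume that it has no smallest coset. Choose pairs $(g_\xi,C_\xi)_{\xi<\kappa}$ in $\cN$, with $\kappa$ an infinite regular cardinal, whose cosets decrease strictly and are coinitial in the nest. As in \cite[Section~1.5]{HLT}, we lift them to a $0$-nest. That is, we construct $h_\xi\in g_\xi+pG$ with $h_\xi-h_\eta\in C_\eta$ for all $\eta<\xi$. A limit of the $0$-nest $(h_\xi,C_\xi)_{\xi<\kappa}$ is then a limit of $\cN$.

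Put $h_0=g_0$. Successor steps are possible because $g_{\xi+1}-h_\xi\in C_\xi+pG$. For $c\in C_\xi\setminus(C_{\xi+1}+pG)$ we have $C_{\xi+1}\subseteq V^p(c)\subsetneq C_\xi$. So in case (1), $\kappa=\omega$ and there are no other steps. In case (2), at a limit ordinal $\xi$, let $b\in G$ be a limit of $(h_\eta,C_\eta)_{\eta<\xi}$. Then $V^p(g_\xi-b)\subsetneq C_\eta$ for all $\eta<\xi$. By (M), some $y\in g_\xi-b+pG$ lies in all these $C_\eta$, and we put $h_\xi=b+y$.
\end{proof}

Case (1) includes all groups with finite spines. Case (2) shows that the criterion by cuts in \cite{HLT} holds without (UR).

\subsection{Uniform stable embeddedness}

\begin{theorem}\label{T:upairs}
Let $G\preccurlyeq H$. Then $G$ is uniformly stably embedded in $H$ if and only if
\begin{enumerate}[label=(\alph*$'$)]
\item the cuts of $G$ realised in $H$ are uniformly definable in $G$;
\item for each sort of the spine, the groups $H_\beta\cap G$ are uniformly definable in $G$;
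\item for each $m\ge1$ there is $n\ge1$ such that every element of $H$ has an $m$-approximation in $\frac1nG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(H^*,G^*)$ be an $\omega$-saturated elementary extension of the pair $(H,G)$. Then $G^*\preccurlyeq H^*$. Rewrite conditions (a) and (b) of Theorem~\ref{T:pairs} using Proposition~\ref{P:cuts} and Lemma~\ref{L:spine}. Then stable embeddedness and each of (a), (b), (c) are conjunctions of statements $\forall\bar a\bigvee_{i<\omega}\theta_i(\bar a)$, with the $\theta_i$ formulas in the language of pairs. Here $i$ enumerates the possible defining formulas or denominators.

Such a statement holds in $(H^*,G^*)$ if and only if it holds in $(H,G)$ with a finite subdisjunction. Finitely many defining formulas can be coded into one, and finitely many denominators can be replaced by their product. So each of the four properties holds for $(H^*,G^*)$ if and only if its uniform version holds for $(H,G)$. Now apply Theorem~\ref{T:pairs} to $(H^*,G^*)$.
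\end{proof}

\begin{theorem}\label{T:umain}
An ordered abelian group $G$ is uniformly stably embedded if and only if
\begin{enumerate}[label=(\roman*$'$)]
\item the convex subgroups of $G$ are uniformly definable;
\item every rib is isomorphic to $\Z$ or $\R$;
\item for $m=0$ and for each prime $m$, there is $n\geq1$ such that every $m$-nest has a limit in $\frac1nG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the three conditions, and let $G\preccurlyeq H$. By Lemma~\ref{L:centres}, the cuts have centres with bounded denominators. Together with (i$'$), this gives (a$'$). Condition (b$'$) follows from (i$'$), and (c$'$) from Lemmas~\ref{L:primes} and~\ref{L:approx}.

Conversely, apply Theorem~\ref{T:upairs} to a $|G|^+$-saturated extension $H$. All cuts of $G$ are uniformly definable, which gives (i$'$). By Proposition~\ref{P:cuts} and Lemma~\ref{L:centres}, we get (ii$'$) and the case $m=0$ of (iii$'$). The proof of Theorem~\ref{T:main} obtains a limit of any $p$-nest as a $p$-approximation of an element of $H$. So (c$'$) gives the remaining cases.
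\end{proof}

\section{Examples and counter-examples}\label{S:ex}

\subsection{Applications of the main theorem}\label{SS:appl}
Let $\lambda$ be an ordinal, and let $\sum_\lambda\Z\subseteq G\subseteq\Z^\lambda$ be ordered lexicographically, with unit vectors $e_\xi$. All ribs are $\Z$. The convex subgroups are the groups $G_{\ge\xi}$ of functions vanishing below $\xi$, for $\xi\le\lambda$.

We have $V^2(e_\xi)=G_{\ge\xi+1}$. Hence, for $\xi<\lambda$, the group $G_{\ge\xi}$ is the intersection of those $V^2(h)$ which contain $e_\xi$ (compare \cite[Corollary~2.6]{Lic21}). So (i$'$) and (ii$'$) hold. Moreover, for $g\neq0$, the group $V^0(g)$ is the largest $V^2(h)$ not containing $g$. So $G$ satisfies (UR).

In a $0$-nest, the restrictions $g|_\xi$ attached to the pairs $(g,G_{\ge\xi})$ are compatible. Thus every $0$-nest has a limit as soon as $\Z^\lambda\subseteq\Q G$.

\begin{example}
The Hahn product $\Z^\lambda$ is uniformly stably embedded for every ordinal $\lambda$. Indeed, every $m$-nest has a limit in $\Z^\lambda$, obtained coordinate by coordinate.
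\end{example}

\begin{example}
It is suggested in \cite[Section~3.3]{HLT} that $G=\sum_\omega\Z+\Z\cdot(2,2,\dots)$ might be stably embedded. It is not. Each $f\in\Z^\omega$ gives a $0$-nest whose only possible limit is $f$, and $\Q G$ is countable.
\end{example}

\begin{example}
Let $U$ be a $\Q$-linear complement of $\Q$ in $\R$, and enumerate the primes as $(p_n)_{n<\omega}$. Let $G$ be the lexicographic product of the groups $\Z_{(p_n)}\oplus U\subseteq\R$, for $n<\omega$. Its ribs are full, and limits of nests are again obtained coordinate by coordinate. Its proper non-zero convex subgroups are the definable groups $V^{p_n}(e_n)$. So $G$ is stably embedded, though not uniformly. It has finite spines and infinitely many definable convex subgroups, so it does not satisfy (UR).
\end{example}

\subsection{Cuts do not suffice for pairs}
The question closing \cite[Section~2.4]{HLT} asks whether, under (UR) and (M), a pair is stably embedded as soon as all cuts realised in it are definable. The group $\sum_\omega\Z$ satisfies both assumptions.

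\begin{proposition}\label{P:pair}
The group $G=\sum_\omega\Z$ has an elementary extension $H$ such that every cut of $G$ realised in $H$ is definable, but $G$ is not stably embedded in $H$.
\end{proposition}

\begin{proof}
Order $\cZ=\Q\times\Z$ lexicographically, identify $\Z$ with $\{0\}\times\Z$, and put $t=(1,1)$. Then $t\in1+m\cZ$ for all $m\ge1$. Let $b=(t,t,\dots)$ and
\[
H=\sum\nolimits_\omega\cZ+\Z b\ \subseteq\ \cZ^\omega .
\]

We first check that $G\preccurlyeq H$. Let $K$ be $G$ or $H$. An element of $K$ lies in $mK$ if and only if all its coordinates are divisible by $m$; for $H$, this is because $nt\in m\cZ$ implies $m\mid n$. It follows that for $y\notin mK$ we have $V^m(y)=K_{\ge i+1}$, where $y_i$ is the first coordinate not divisible by $m$.

So in both groups, $\cS_p$ and $\cT_p$ index $\{0\}$ and the groups $K_{\ge i+1}$, while $\cT_p^+$ indexes $\{0\}$ and the groups $K_{\ge i}$. The quotients $K/K_{\ge i+1}$ are discrete and $K$ is dense. Also $K_{\ge i+1}^{[m]}=K_{\ge i}+mK$ and $\{0\}^{[m]}=mK$. Hence the two spines coincide, with their predicates.

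The basic maps also have the same description in both groups. The values of $\ft_p$ and of $=_\bullet k$ are read off the first non-zero coordinate. Those of $\fs_m$ and of $\equiv_{\bullet m}k$ are read off the first coordinate not divisible by $m$. Finally, $D^{[p^s]}_{p^r}(y)$ means $y\notin p^rK$. By Fact~\ref{F:QE}, $G\preccurlyeq H$.

Every $a\in H\setminus G$ has a coordinate outside $\Z$. Let $a_i$ be the first one, and let $g\in G$ agree with $a$ below $i$. Then $a-g\in H_{\ge i}$ and $|a-g|>G_{\ge i}$. So $a$ realises one of the two edges of $g+G_{\ge i}$, and this cut is definable.

On the other hand, $b-(e_0+\dots+e_{i-1})\in H_{\ge i}+2H$ for every $i$. A $2$-approximation $x\in\Q G$ of $b$ would therefore satisfy $b-x\in\Q H_{\ge i}+2H$ for every $i$. Then $t-x_j\in2\cZ$ for all $j$, which is impossible as $x$ has finite support. So condition (c) of Theorem~\ref{T:pairs} fails.
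\end{proof}

In this pair, the element $g$ above is a best approximation of $a$ for the regular valuation. So $G$ is pseudo-complete in $H$, while $G/2G$ is not pseudo-complete in $H/2H$. The existence of such an elementary pair was left open in \cite[Section~3.2]{HLT}.

\subsection{An uncountable counter-example and a question}
Recall from the introduction the group $E_\lambda=\sum_\lambda\Z+2\Z^\lambda$. We use the following theorem of ZFC, which underlies the usual construction of an Aronszajn tree.

\begin{fact}[{\cite[Chapter~II, proof of Theorem~5.9]{Kun80}}]\label{F:coh}
There are injections $\rho_\xi\colon\xi\to\omega$, for $\xi<\omega_1$, such that $\rho_\xi$ and $\rho_\eta|_\xi$ differ at only finitely many points whenever $\xi<\eta$.
\end{fact}

\begin{theorem}\label{T:E}
For every ordinal $\lambda>0$, all cuts of $E_\lambda$ are definable. The group $E_\lambda$ is stably embedded if and only if $\lambda<\omega_1$.
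\end{theorem}

\begin{proof}
Write $G=E_\lambda$. Since $\Z^\lambda\subseteq\frac12G$, all cuts are definable, by Subsection~\ref{SS:appl} and Corollary~\ref{C:allcuts}. If $\lambda<\omega_1$, then $G$ is stably embedded by Corollary~\ref{C:cutcrit}(1).

Let $\lambda\ge\omega_1$. For $\xi<\omega_1$, let $s_\xi\in\Z^\lambda$ be the characteristic function of
\[
\{\omega\cdot\zeta+\rho_\xi(\zeta)\mid\zeta<\xi\}.
\]
For $\xi<\eta$, the function $s_\eta-s_\xi$ is non-zero at only finitely many points below $\omega\cdot\xi$. Hence $2s_\eta-2s_\xi\in G_{\ge\omega\cdot\xi}+2G$. So the pairs $(2s_\xi,G_{\ge\omega\cdot\xi})$, for $\xi<\omega_1$, form a $2$-nest.

Suppose that it has a limit $x\in\Q G\subseteq\Q^\lambda$. Below $\omega\cdot\xi$, the function $x/2-s_\xi$ agrees with an element of $G$. Let $S$ be the set of countable ordinals at which $x/2$ is an odd integer. Then $S\cap(\omega\cdot\xi)$ and $\supp(s_\xi)$ differ by a finite set, for every $\xi<\omega_1$.

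Since $\supp(s_{\xi+\omega})$ has infinitely many points above $\omega\cdot\xi$, the set $S$ is unbounded in $\omega_1$. So for some $n<\omega$ it contains infinitely many points of the form $\omega\cdot\zeta+n$. Infinitely many of these lie below $\omega\cdot\xi$ for some $\xi<\omega_1$. But $\supp(s_\xi)$ contains at most one point of this form, because $\rho_\xi$ is injective. This is a contradiction, so condition (iii) of Theorem~\ref{T:main} fails.
\end{proof}

For infinite $\lambda$, the group $\Z^\lambda$ is a proper immediate extension of $E_\lambda$. So $E_\omega$ is stably embedded and not maximal. The group $E_{\omega_1}$ shows that the criterion by cuts fails under (UR) alone. It also answers the final question of \cite{HLT}, which asks whether the three properties below characterise stable embeddedness.

\begin{corollary}
The group $G=E_{\omega_1}$ is not stably embedded. However, its regular ribs are stably embedded, the union of its spines is stably embedded as a single coloured chain, and it is maximal for the regular valuation in each of its elementary extensions.
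\end{corollary}

\begin{proof}
The regular ribs are copies of $\Z$. The convex subgroups are well-ordered by reverse inclusion. So all cuts of the union of the spines are principal, and this chain is stably embedded whatever the colours \cite[Section~1.2]{HLT}.

Let $G\preccurlyeq H$ and $a\in H\setminus G$. We show that $G+\Z a$ is not an immediate extension of $G$. Write $C_\xi=G_{\ge\xi}$. The regular valuation is given by the same formula in $G$ and $H$, so the elements of $H$ having the value of $e_\xi$ are those of $C_\xi(H)\setminus C_{\xi+1}(H)$. Let $\delta\le\omega_1$ be least such that $a\notin G+C_\delta(H)$. Note that $\delta>0$.

If $\delta=\xi+1$, choose $g\in G$ with $a-g\in C_\xi(H)$. The class of $a-g$ in $C_\xi(H)/C_{\xi+1}(H)$ does not come from $G$, so this rib is enlarged.

If $\delta$ is a limit, choose $g_\xi\in G$ with $a-g_\xi\in C_\xi(H)$, for $\xi<\delta$. The $0$-nest $(g_\xi,C_\xi)_{\xi<\delta}$ has a limit $h/2$ with $h\in G$. Then $2a-h\in C_\xi(H)$ for all $\xi<\delta$. Suppose that $2a-h\in C_\delta(H)$. Then $h\in C_\delta(H)+2H$, so by elementarity $h\in C_\delta+2g$ for some $g\in G$. This gives $a-g\in C_\delta(H)$, contrary to the choice of $\delta$. Hence $2a-h\notin C_\delta(H)$, and the value of $2a-h$ is not a value of $G$.
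\end{proof}

Theorem~\ref{T:upairs} decides uniformity for one pair at a time. For the theory of beautiful pairs \cite{CHY26} one needs it across a whole theory, a problem which we have not addressed.

\begin{question}
For which complete theories of ordered abelian groups is every stably embedded pair of models uniformly stably embedded?
\end{question}

\end{document}
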